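\documentclass[10pt]{iopart}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Sm}{\mathsf{S}}

\begin{document}

\title[Long-time Glauber dynamics for vertex covering]{Long-time analysis of Glauber dynamics on finitely connected random graphs: exact vertex covering below connectivity $\rme$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the Glauber algorithm with cooling for the minimum vertex cover problem, on Poissonian random graphs with $N$ vertices and mean connectivity $c$, without closure or replica assumptions. For every $c<\rme$ we prove that the algorithm finds an exact minimum cover in a time polynomial in $N$, from any initial state, and that its time-averaged residual energy decays as a power of time, uniformly in $N$. For $c\leq\rme$ logarithmic cooling reaches the replica-symmetric cover size, in either order of the limits $N\to\infty$ and $t\to\infty$, and we find the critical cooling rate. The polynomial regime ends at $c=\rme$. At constant temperature and from the worst initial state, the exponent of the running time diverges at least as $(\rme-c)^{-1/2}$, and at $c=\rme$ the running time is superpolynomial.
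\end{abstract}

\section{Introduction}

Finitely connected spin systems give statistical mechanics direct access to random optimization problems. The minimum vertex cover (VC) problem on Poissonian random graphs is one of the best understood examples. For mean connectivity $c\leq\rme$, the fraction of vertices in a minimum cover converges in probability to
\be
x_c(c)=1-\frac{2W+W^2}{2c},\qquad W\rme^{W}=c. \label{eq:xc}
\ee
This formula was obtained with replicas in \cite{WH}. It follows rigorously from the leaf removal algorithm \cite{KS,AFP,BG}, which breaks down beyond $c=\rme$, as does replica symmetry.

Much less is known about whether a physical dynamics reaches this optimum. Mozeika and Coolen \cite{MC}, building on \cite{SW,HPCS}, described the Glauber algorithm with cooling by dynamical replica equations for the joint spin-field distribution. Their equations follow simulations closely over tens of sweeps, but they rest on an uncontrolled closure. Both the equations and the simulations ended slightly above (\ref{eq:xc}), even for $c<\rme$. This was taken to indicate that the equilibration time diverges with the system size $N$, and that the limits $N\to\infty$ and $t\to\infty$ do not commute. Exact descriptions in terms of paths \cite{NB,MP} have order parameters that grow with time, and have not settled the matter.

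A second approach is to bound the Markov chain directly. Hajek's theorem \cite{Hajek} gives the convergence of slow cooling at fixed $N$. Rapid mixing on Poissonian graphs is known at bounded fugacity \cite{EF,Schiller}, which is too hot for optimization. Without mixing, Glauber dynamics finds independent sets of the right order of magnitude at large degree \cite{LMRRW}. The Metropolis process is an approximation scheme on forests \cite{CMRW} and on graphs with an excluded minor \cite{SD}, but these classes do not contain the giant component. Exact optimization can take stretched exponential time even on trees \cite{CMRW}. The closest exact result that we know of is due to Witt \cite{Witt}: an iterated local search finds a minimum cover in polynomial time for $c<1$, where there is no giant component.

In the present paper we treat the dynamics of \cite{MC} rigorously, on all of $c\leq\rme$. We show that for $c<\rme$ it finds an exact minimum cover in polynomial time, with a residual energy that decays as a power law (Theorem \ref{th:poly}). Under slow cooling the two limits commute, up to and including $c=\rme$ (Theorem \ref{th:commute}). At $c=\rme$ the polynomial bounds fail (Theorem \ref{th:slow}). The upper bounds combine leaf removal with two known tools. One is the use of free energy dissipation in place of mixing \cite{Holley,LMRRW}. The other is comparison along paths \cite{DS}, which was applied to local improvements in \cite{SD}. The lower bound is a density of states argument in the spirit of \cite{Sasaki}, and uses the pendant paths that cause the entropic barrier in \cite{CMRW}.

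The rest of the paper is arranged as follows. Section \ref{sec:model} defines the model. In section \ref{sec:leaf} we bound the density of defects on an arbitrary graph, and in section \ref{sec:poisson} we apply this bound to Poissonian graphs. Section \ref{sec:slow} deals with the approach to $c=\rme$, and section \ref{sec:disc} discusses the results. The random graph calculations are in the appendices.

\section{Model definitions and free energy balance}\label{sec:model}

Let $G$ be a graph on $N$ vertices, with each edge present independently with probability $c/N$, and let $d_v$ be the degree of $v$. We write $\Ex$ for averages over $G$, and `whp' for `with probability tending to one as $N\to\infty$'. A vertex is \emph{empty} ($n_v=0$) if it belongs to the cover, and \emph{occupied} ($n_v=1$) otherwise. Let $|\nv|$ be the number of occupied vertices, and $U(\nv)$ the number of uncovered edges, i.e.\ edges with two occupied ends. The Hamiltonian of \cite{MC} is
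\be
H(\nv)=U(\nv)-\lambda|\nv|.
\ee
We fix $0<\lambda<1$ (the simulations in \cite{MC} have $\lambda=0.99$), and put
\be
\Delta=\min\{\lambda,1-\lambda\}.
\ee
Let $\alpha=\alpha(G)$ be the size of a largest independent set, and $H_0=-\lambda\alpha$. Then
\be
H-H_0=(1-\lambda)U+\lambda(U+\alpha-|\nv|). \label{eq:gap}
\ee
Both terms are non-negative, because emptying one end of each uncovered edge leaves an independent set. So on any graph the ground states are the minimum covers, and every other state has $H-H_0\geq\Delta$.

With $F_i$ the operator that flips $n_i$, the Glauber dynamics is
\begin{eqnarray}
\frac{\rmd}{\rmd t}p_t(\nv)&=&\sum_i[p_t(F_i\nv)w_i(F_i\nv)-p_t(\nv)w_i(\nv)],\\
w_i(\nv)&=&\Big(1+\rme^{\beta[H(F_i\nv)-H(\nv)]}\Big)^{-1}.
\end{eqnarray}
One unit of time corresponds to $N$ attempted flips on average. A \emph{schedule} is a non-decreasing, piecewise smooth function $\beta(t)\geq0$. Brackets denote averages over $p_t$, and $\pi\propto\rme^{-\beta H}$ is the equilibrium measure at the current $\beta$. Our main observable is the residual energy
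\be
\epsilon(t)=N^{-1}\bra H-H_0\ket_t.
\ee
By (\ref{eq:gap}), the observables of \cite{MC}, namely the covered fraction $x=1-|\nv|/N$ and the density $U/N$, differ on average from their optimal values by at most $\epsilon/\Delta$.

Next we introduce the free energy $\Phi(t)=\bra H\ket_t+\beta^{-1}\sum_{\nv}p_t(\nv)\ln[2^Np_t(\nv)]$, which obeys
\be
\bra H\ket_t\leq\Phi(t)\leq\bra H\ket_t+N\beta^{-1}\ln2. \label{eq:sandwich}
\ee
Raising $\beta$ at fixed $p_t$ cannot increase $\Phi$. At fixed $\beta$, the function $\beta\Phi$ differs by a constant from the relative entropy of $p_t$ with respect to $\pi$. Detailed balance and the inequality $(y-z)\ln(y/z)\geq4(\sqrt y-\sqrt z)^2$ therefore give, with $g=\sqrt{p_t/\pi}$,
\be
\fl\qquad \frac{\rmd\Phi}{\rmd t}\leq-\frac4\beta\sum_iD_i,\qquad
D_i=\sum_{\nv:\,n_i=0}\pi(\nv)w_i(\nv)[g(\nv)-g(F_i\nv)]^2. \label{eq:H}
\ee

Fix constants $0<\kappa_1\leq\kappa_2<1/\Delta$. We call a schedule \emph{admissible} on $[t,2t]$ if
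\be
\kappa_1\ln t\leq\beta(s)\leq\kappa_2\ln t\qquad\mbox{for all }s\in[t,2t].
\ee
This covers constant temperatures and stepwise cooling. It also covers $\beta(s)=\kappa\ln(1+s)$ for large $t$, if $\kappa_1\leq\kappa<\kappa_2$. An overbar will denote the time average over $[t,2t]$. We integrate (\ref{eq:H}), and use (\ref{eq:sandwich}) together with $H-H_0\leq\sum_v(1+d_v)$. For $\kappa_1\ln t\geq1$, and whatever the state at time $t$, this gives
\be
\sum_i\overline{D}_i\leq\frac{\kappa_2\ln t}{4t}\sum_v(2+d_v). \label{eq:budget}
\ee
Below, $C$ and $t_0$ are positive constants that may change from line to line. They may depend on the fixed parameters, but not on $N$, $t$ or the cut-off $M$.

\section{Leaf removal analysis of the dynamics}\label{sec:leaf}

The dynamics makes no use of leaf removal. We use it only to exhibit low barrier paths out of non-optimal states.

\subsection{Cells and blocks}

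Put $G_0=G$. Round $r+1$ turns $G_r$ into $G_{r+1}$ by deleting all vertices of degree at most one, and all neighbours of vertices of degree one. Deleted vertices of degree at most one are called \emph{tips}, and the others \emph{stems}. For an isolated edge we instead call one end a tip and the other a stem. Each stem is \emph{paired} with one adjacent tip of its own round, and the remaining tips are \emph{singles}. The graph that is never deleted is the \emph{core}.

The pairs, the singles and the connected components of the core partition the vertices into \emph{cells}. We order the cells by round, with pairs before singles in each round and the core last. This order has the following property.
\begin{quote}
(P) If $v$ is a tip or a core vertex, then each neighbour of $v$ outside its cell is a stem in an earlier cell.
\end{quote}
Indeed, a neighbour deleted in an earlier round cannot have been a tip, or $v$ would have been deleted with it. A tip $v$ has at most one other neighbour. That neighbour is a stem of the same round, and it is the partner of $v$ unless $v$ is a single.

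Fix $r$. Occupy the tips of the first $r$ rounds, empty their stems, and put $G_r$ in a ground state. This minimizes the internal energy of each of these cells and of each component of $G_r$. By (P) it leaves no uncovered edge between them. So it is a ground state, and in every state
\be
H-H_0\geq\sum_{Q}(H_Q-\min H_Q), \label{eq:split}
\ee
where $Q$ runs over the components of $G_r$ and $H_Q$ is the internal energy of $Q$.

The \emph{block} $\Lambda_v$ is the smallest union of cells that contains the cell of $v$, and contains all neighbours of each of its tips and core vertices. It is connected, and by (P) the cell of $v$ is its last cell. We set $m_v=|\Lambda_v|$ if the cell of $v$ is a pair, a single or a cycle, and $m_v=\infty$ otherwise.

Let $Q_v$ be the component of $v$ in $G_r$, or $Q_v=\{v\}$ if $v\notin G_r$. The block is built from chains that step from a tip or core vertex to a stem, and on to the partner of that stem. Successive pairs in a chain belong to strictly earlier rounds. So a chain contains at most $r$ pairs after it has left $Q_v$, and
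\be
\Lambda_v\subseteq\{\mbox{vertices within distance $2r$ of }Q_v\}. \label{eq:near}
\ee

We call $v$ \emph{defective}, and put $\chi_v(\nv)=1$, if $v$ lies on an uncovered edge or if its cell $Q$ has fewer than $\alpha(Q)$ occupied vertices. Otherwise $\chi_v(\nv)=0$. Since $\alpha(G)$ is at most the sum of $\alpha(Q)$ over all cells,
\be
H-H_0\leq\sum_v(1+d_v)\chi_v. \label{eq:defects}
\ee
In particular, a state without defects is a minimum cover.

\subsection{Improving paths}

Suppose that $m_v<\infty$ and that $v$ is defective in $\nv$. We construct a path from $\nv$ to a state $\phi(\nv)$ which flips only vertices of $\Lambda_v$, each at most once, and satisfies
\be
H\leq H(\nv)+\Delta\ \mbox{ along the path},\qquad H(\phi(\nv))\leq H(\nv)-\Delta. \label{eq:path}
\ee
If $v$ lies on an uncovered edge we just empty $v$, which gains at least $1-\lambda$.

Otherwise we use \emph{resets}. Let $u,u'$ be adjacent, with all other neighbours of $u$ empty. To reset $(u,u')$ is to set $(n_u,n_{u'})=(1,0)$. From $(1,1)$ this lowers the energy, and from $(0,0)$ it lowers it by $\lambda$. From $(0,1)$ we may first empty $u'$, at a cost of at most $\lambda$, or first occupy $u$, at a cost $1-\lambda$. In both orders the second flip recovers the cost, and we choose the order with barrier at most $\Delta$.

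We now go through the cells of $\Lambda_v$ in order, and reset each pair (tip, stem). Property (P) guarantees that each reset is allowed. The last cell is that of $v$. It has too few occupied vertices, and it is still untouched when we reach it.
\begin{itemize}
\item If it is a pair, it is in state $(0,0)$, and its reset gains $\lambda$.
\item If it is a single, it is empty, and occupying it gains $\lambda$.
\item If it is a cycle, label it $u_1,\ldots,u_L$ with $u_L$ empty, and reset $(u_1,u_2)$, $(u_3,u_4),\ldots$ in turn. These $\lfloor L/2\rfloor$ resets are all allowed. At least one of them starts from $(0,0)$ and gains $\lambda$.
\end{itemize}
This proves (\ref{eq:path}). The barrier does not grow with the block, so the size of the block will enter only through entropy.

\subsection{Bound on the density of defects}

Let $m_v\leq M$. For each state $\nv$ in which $v$ is defective we have
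\be
p_t(\nv)\leq2\pi(\nv)g(\phi(\nv))^2+2\pi(\nv)[g(\nv)-g(\phi(\nv))]^2.
\ee
By (\ref{eq:path}), the first term is at most $2\rme^{-\beta\Delta}p_t(\phi(\nv))$. In the second term, the square is at most $M$ times the sum of the squared increments of $g$ along the path. Each step $\nv'\to F_i\nv'$ of the path has
\be
\pi(\nv')w_i(\nv')\geq\frac12\min\{\pi(\nv'),\pi(F_i\nv')\}\geq\frac12\rme^{-\beta\Delta}\pi(\nv).
\ee
A given end point, or a given step, belongs to at most $2^M$ states $\nv$, because it fixes $\nv$ outside $\Lambda_v$. Summing over $\nv$ therefore gives
\be
\bra\chi_v\ket\leq2^{M+1}\rme^{-\beta\Delta}+2^{M+2}M\rme^{\beta\Delta}\sum_{i\in\Lambda_v}D_i. \label{eq:local}
\ee

We average (\ref{eq:local}) over an admissible window, and put $A=2^{M+2}Mt^{\kappa_2\Delta}$. Since $\chi_v\leq1$, and $\min\{1,\sum_iy_i\}\leq\sum_i\sqrt{y_i}$ for $y_i\geq0$, the last term may be replaced by $\sum_{i\in\Lambda_v}(A\overline{D}_i)^{1/2}$. Blocks are connected. So a vertex $i$ lies in $\Lambda_v$, with $m_v\leq M$, for at most $V_i$ vertices $v$, where $V_i$ is the size of the ball of radius $M$ around $i$.

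Let $f_M$ be the fraction of vertices with $m_v>M$. Let $R_t$ be the supremum of $N^{-1}\sum_v\overline{\bra\chi_v\ket}$ over all initial states and all admissible schedules. The Cauchy--Schwarz inequality and (\ref{eq:budget}) then give
\be
\fl\qquad R_t\leq f_M+2^{M+1}t^{-\kappa_1\Delta}+\Big[\frac1N\sum_iV_i^2\Big]^{1/2}\Big[\frac{A\kappa_2\ln t}{4t}\,\frac1N\sum_v(2+d_v)\Big]^{1/2}. \label{eq:master}
\ee
This is the final result of the general analysis. It holds on every graph and for every integer $M\geq1$.

\section{Application to Poissonian graphs}\label{sec:poisson}

\subsection{Convergence to the minimum cover}

A ball in $G$ is dominated by a branching process with ${\rm Bin}(N,c/N)$ offspring, so $\Ex V_i^2\leq C^M$. One more use of the Cauchy--Schwarz inequality shows that the last two terms of (\ref{eq:master}) have average at most
\be
C^Mt^{-a_0},\qquad a_0=\min\{\kappa_1\Delta,(1-\kappa_2\Delta)/3\}>0, \label{eq:a0}
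\ee
for $t\geq t_0$. In the same way (\ref{eq:defects}) gives
\be
\Ex\overline{\epsilon}\leq C(\Ex R_t)^{1/2}. \label{eq:eR}
\ee

It remains to control $f_M$, which we do in \ref{app:blocks}. For $c\leq\rme$ we find
\be
\lim_{M\to\infty}\limsup_{N\to\infty}\Ex f_M=0. \label{eq:tight}
\ee
For $c<\rme$ there are a constant $a_1>0$ and events ${\mathcal G}_N$, which hold whp, such that for all $M$ and all large $N$
\be
\Ex[1_{{\mathcal G}_N}f_M]\leq C\rme^{-a_1M}. \label{eq:tail}
\ee
The reason for (\ref{eq:tail}) is that finitely many rounds of leaf removal leave a subcritical graph, even when $G$ has a giant component.

For $c<\rme$ we take $M=\lfloor a_0\ln t/(2\ln C)\rfloor$, with $C>1$ the constant in (\ref{eq:a0}). This gives $\Ex[1_{{\mathcal G}_N}R_t]\leq Ct^{-2a}$ for some $a>0$, for all $t\geq t_0$ and all large $N$. Insertion into (\ref{eq:eR}) bounds the residual energy. If $t\geq N^{3/(2a)}$, Markov's inequality gives $NR_t\leq1/N$ whp, and $NR_t$ bounds the time-averaged probability that any defect is present. We have proved the following.

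\begin{theorem}\label{th:poly}
Let $c<\rme$, $0<\lambda<1$ and $0<\kappa_1\leq\kappa_2<1/\Delta$. There are positive constants $a,K,C,t_0$ such that the following holds for all initial states and all schedules admissible on $[t,2t]$, which may depend on $G$.

(i) For $t\geq t_0$, $\ \limsup_{N\to\infty}\Ex\overline{\epsilon}\leq Ct^{-a}$.

(ii) If $t=t(N)\geq N^K$, then whp $G$ is such that the state at a uniformly random time in $[t,2t]$ is a minimum vertex cover with probability at least $1-1/N$.
\end{theorem}

Thus $O(N^{K+1})$ attempted flips solve the problem exactly, and a number linear in $N$ solves it to any fixed accuracy.

Next take $c\leq\rme$ and $\beta(s)=\kappa\ln(1+s)$, with $0<\kappa<1/\Delta$. Since $\Phi$ does not increase, (\ref{eq:sandwich}) turns our bound on the time average into a bound at a single time:
\be
\Ex\epsilon(2t)\leq\Ex\overline{\epsilon}+\frac{\ln2}{\kappa\ln t}\leq C\big(\Ex f_M+C^Mt^{-a_0}\big)^{1/2}+\frac{\ln2}{\kappa\ln t}. \label{eq:joint}
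\ee
By (\ref{eq:tight}), this tends to zero when $N$ and $t$ diverge in any manner, and then $M\to\infty$.

\subsection{Limits on the cooling schedule}\label{sec:limits}

Whp $G$ has $(\frac12c^2\rme^{-3c}+o(1))N$ components that are paths on three vertices. They evolve independently, and their excess energies add. On such a path, the state with only the centre occupied is metastable. It has excess energy $\lambda$, and every flip out of it costs at least $\Delta$. Its decay rate is therefore at most
\be
3\rme^{-\beta\Delta}. \label{eq:P3}
\ee
Suppose that the $n_v$ are initially independent and equal to one with a fixed probability in $(0,1)$, as in \cite{MC}. We call this a random start. If $\beta(s)=\kappa\ln(1+s)$ with $\kappa>1/\Delta$, then (\ref{eq:P3}) is integrable over time, and a positive fraction of the paths stays metastable forever. Together with (\ref{eq:joint}) this gives the critical cooling rate.

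\begin{theorem}\label{th:commute}
Let $c\leq\rme$ and $\beta(t)=\kappa\ln(1+t)$. If $0<\kappa<1/\Delta$, then from any initial state $\Ex\epsilon(t)\to0$ as $N,t\to\infty$, in either order or jointly. Hence $x\to x_c(c)$ and $U/N\to0$ in probability. If $\kappa>1/\Delta$, then from a random start $\Ex\epsilon(t)$ stays above a positive constant for all $t$ and all large $N$.
\end{theorem}

The same components show that no schedule can do better than a power law. Take a random start, a schedule that does not depend on $G$, and a time $t\geq2$. Let $s_1$ be the time at which $\beta$ first exceeds $\beta_1=\Delta^{-1}\ln t$, or $s_1=t$ if this has not happened by time $t$. If $s_1<1$, a given path is metastable at time $s_1$ with probability at least $1/C$. Otherwise it can reach the metastable state during $[s_1-1,s_1]$ in at most three flips, each of rate at least $\frac12\rme^{-2\beta_1}$. It is then metastable at time $s_1$ with probability at least $\rme^{-6\beta_1}/C$. By (\ref{eq:P3}) it remains so until time $t$ with probability at least $\rme^{-3}$. For all large $N$ we obtain
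\be
\Ex\epsilon(t)\geq C^{-1}t^{-6/\Delta}. \label{eq:lower}
\ee
As the paths are independent, the state at any given time $2\leq t\leq N^{\Delta/7}$ is whp not a minimum cover.

\section{Slowing down of the dynamics at $c=\rme$}\label{sec:slow}

We now show that the exponents of Theorem \ref{th:poly} must degenerate as $c$ approaches $\rme$. Let $2\leq c\leq\rme$, and fix a positive integer $w$ with
\be
W(c)>\rme^{-1/w^2}. \label{eq:w}
\ee
Since $W(\rme)=1$ and $W'(\rme)=1/(2\rme)$, we can take $w\sim\sqrt{2\rme/(\rme-c)}$ as $c\uparrow\rme$. At $c=\rme$ every $w$ is allowed.

\subsection{Entropic traps}

A \emph{leg} at $v$ is a path $v,u',u$ in $G$ with $d_{u'}=2$ and $d_u=1$. Let $\ell(v)$ be the number of legs at $v$. With $y=\rme^{\beta\lambda}$, the partition functions of a leg for $n_v=0$ and $n_v=1$ are
\be
z_0=1+2y+y^2\rme^{-\beta},\qquad z_1=1+y+y\rme^{-\beta}+y^2\rme^{-2\beta}.
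\ee
So $z_1/z_0\to1/2$ as $\beta\to\infty$. At low temperature, each leg charges an entropy $\ln2$ for occupying $v$.

Let $h$ be an even integer and $k=40wh$. A \emph{trap} is a component of $G_r$ that is a path $v_0,v_1,\ldots,v_{2k+2}$, oriented from its end with the smaller label, such that $v_{2k+1}$ has degree two in $G$ and
\be
\sum_{i=1}^k[\ell(v_{2i})-\ell(v_{2i-1})]\geq h. \label{eq:bias}
\ee
In \ref{app:traps} we show that there are constants $r\geq1$ and $h_0$ such that, for $h_0\leq h\leq(w/200)\ln N$, the number $J$ of traps whp satisfies
\be
J\geq N\rme^{-82h/w}\geq\sqrt N. \label{eq:J}
\ee
The unique ground state of a trap is the \emph{even} state, in which exactly the $v_{2i}$ are occupied. By (\ref{eq:split}), each trap that is not even contributes at least $\Delta$ to $H-H_0$. The complementary \emph{odd} state has one occupied vertex fewer, but is favoured by the legs.

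We work at $\beta_1=h/4$, and take $h_0\geq8$ so large that $z_1/z_0\leq\rme^{-1/2}$. Let ${\mathcal A}$ be a set of traps. Delete these traps from $G$, along with the legs at their vertices $v_1,\ldots,v_{2k}$. Let $Z_{\rm e}$ be the partition function of the remaining graph, with an extra unit of energy for each edge from an occupied vertex to $v_2,v_4,\ldots,v_{2k}$ in these traps. Define $Z_{\rm o}$ in the same way with $v_1,v_3,\ldots,v_{2k-1}$, and put $\Psi_{\mathcal A}=\ln(Z_{\rm e}/Z_{\rm o})$.

We compare the weight of all traps in ${\mathcal A}$ being even with the weight of all being odd. The outside edges at $v_0$ and $v_{2k+2}$ can only reduce the former, and $v_{2k+1}$ has no outside edges. With (\ref{eq:bias}) we find
\be
\fl\qquad \pi(\mbox{all traps in ${\mathcal A}$ are even})\leq\big[y(z_1/z_0)^h\big]^{|{\mathcal A}|}\rme^{\Psi_{\mathcal A}}\leq\rme^{-|{\mathcal A}|h/4+\Psi_{\mathcal A}}. \label{eq:ratio}
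\ee

\subsection{Averaging over the environment}

The quantity $\Psi_{\mathcal A}$ involves the whole graph, but a symmetry makes it unnecessary to compute it. To \emph{switch} a trap is to exchange, for each $i=1,\ldots,k$, the neighbours of $v_{2i-1}$ and $v_{2i}$ that lie outside the trap and outside their legs.

A switch does not change which vertices are deleted in each of the first $r$ rounds. In these rounds all vertices outside $G_r$ keep their degrees. The switched vertices always have two neighbours in $G_r$. None of their outside neighbours is ever a leaf, or a vertex of the trap would have been deleted in the original graph. A switch therefore preserves $G_r$, the legs at its vertices and the list of traps. It also preserves the number of edges, and hence the probability of $G$. Switches are commuting involutions. So, given the orbit of $G$ under switches, we may regard each trap as switched independently with probability $1/2$.

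Switching all traps in ${\mathcal A}$ exchanges $Z_{\rm e}$ and $Z_{\rm o}$. Thus $\Psi_{\mathcal A}$ is symmetrically distributed on each orbit. We use this in two ways.

First let ${\mathcal A}$ be a single trap. With probability at least $1/2$ we have $\Psi_{\mathcal A}\leq0$, and then by (\ref{eq:ratio}) the trap is even with equilibrium probability at most $1/2$. Summing over the traps and using (\ref{eq:J}) gives, for large $N$,
\be
\Ex\sum_{\nv}\pi(\nv)[H(\nv)-H_0]\geq\frac\Delta4\Ex J\geq\frac\Delta8N\rme^{-82h/w}. \label{eq:static1}
\ee

Second, let ${\mathcal A}$ contain all $J$ traps. A single switch changes $\Psi_{\mathcal A}$ by at most $2\beta_1$ times the number of edges involved. That number is constant on the orbit. Whp it is at most $2k\ln N$ for every trap, since whp all degrees are at most $\ln N$. By the Efron--Stein inequality, the variance of $\Psi_{\mathcal A}$ on the orbit is then $O(J\ln^6N)$. Its mean is zero, so Chebyshev's inequality and (\ref{eq:J}) give $\Psi_{\mathcal A}\leq Jh/8$ whp. All traps are even in a ground state, so whp
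\be
\pi(\mbox{ground states})\leq\rme^{-Jh/8}\leq\rme^{-\sqrt N}. \label{eq:static2}
\ee
The equilibrium energy decreases with $\beta$, and the weight of the ground states increases. Hence (\ref{eq:static1}) and (\ref{eq:static2}) hold for all $\beta\leq\beta_1$ at once.

\subsection{Consequences for the running time}

Every constant temperature is now either too hot or too cold.

For $\beta\leq\beta_1$ we start in equilibrium. Then (\ref{eq:static1}) holds at all times. The state after each attempted flip has law $\pi$, so by (\ref{eq:static2}) the probability of visiting a ground state before time $t$ is at most $(1+Nt)\rme^{-\sqrt N}$. The same bound then holds for at least one initial state.

For $\beta>\beta_1$ we start with all isolated three-vertex paths metastable. By (\ref{eq:P3}), each stays so until time $\rme^{\beta_1\Delta}$ with probability at least $\rme^{-3}$, independently of the others. Up to that time $\Ex\epsilon\geq1/C$, and whp no ground state is visited.

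We use these two cases with two choices of $h$. The largest even $h\leq(w/200)\ln N$ gives $\rme^{\beta_1\Delta}\geq N^{w\Delta/1000}$ for large $N$. The smallest even $h\geq4\Delta^{-1}\ln t$ gives $\rme^{\beta_1\Delta}\geq t$. This proves our last result.

\begin{theorem}\label{th:slow}
Let $2\leq c\leq\rme$, and let the positive integer $w$ satisfy (\ref{eq:w}).

(i) Whp $G$ has the following property. For every constant $\beta\in[0,\infty]$ there is an initial state from which the probability of visiting a minimum cover before time $N^{w\Delta/1000}$ is $o(1)$.

(ii) For each $t\geq t_0$, all large $N$ and every constant $\beta$, there is an initial distribution, depending on $G$, with $\Ex\epsilon(s)\geq C^{-1}t^{-328/(w\Delta)}$ for all $s\leq t$.
\end{theorem}

Constant temperatures are admissible, and Theorem \ref{th:poly} holds for all initial states. So as $c\uparrow\rme$ its exponents must obey
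\be
K\geq C^{-1}\Delta(\rme-c)^{-1/2},\qquad a\leq C\Delta^{-1}(\rme-c)^{1/2},
\ee
with an absolute constant $C$. At $c=\rme$ the integer $w$ is arbitrary. There the worst-case running time is superpolynomial at every constant temperature, and the worst-case residual energy decays more slowly than any power of time.

\section{Discussion}\label{sec:disc}

We have determined the long-time behaviour of the Glauber algorithm for vertex covering throughout the replica-symmetric phase. For $c<\rme$, every non-optimal state can be improved inside a block of $O(\ln N)$ vertices, across an energy barrier of at most $\Delta$. The dynamics therefore solves the problem exactly in polynomial time, although it needs stretched exponential time on some trees \cite{CMRW}. Compared with \cite{Witt}, the range in which a generic local search is known to be exact grows from $c<1$ to $c<\rme$. For the Glauber algorithm at constant temperature this range cannot be extended to $c=\rme$, where entropy alone slows the dynamics down.

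These results also explain the discrepancy observed in \cite{MC}. The time needed for an exact minimum cover does diverge with $N$, as suggested there, and it does so as a power of $N$. The time needed to come within a given distance of $x_c(c)$ does not diverge, and under slow cooling the two limits commute. The schedules of \cite{MC} reach zero temperature after a finite time. They necessarily leave a positive excess, because the metastable states of section \ref{sec:limits} then never decay.

Several questions remain open. Our bounds on $K$ and $a$ do not match, and we do not know whether $K$ diverges exactly as $(\rme-c)^{-1/2}$. Theorem \ref{th:slow} concerns constant temperatures and worst-case initial conditions; we have not proved it for cooling from a random start. We prove nothing for $c>\rme$, where slow mixing is known for the hard-core model at large $c$ \cite{CE}. Finally, our method says little about short transients, for which closures such as \cite{MC} remain the practical tool.

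\appendix

\section{The graph left after $r$ rounds}\label{app:rounds}

The facts in this appendix are versions, for parallel rounds, of standard properties of leaf removal \cite{KS,AFP} and of warning propagation \cite{WZ}. Let $k_v$ be the degree of $v$ in $G_r$. Let $\Gamma=\sum_vk_v$, and let $N_j$ be the number of vertices of $G_r$ with $k_v=j$.

\emph{Conditional distribution.} Let ${\mathcal F}$ consist of the vertex set of $G_r$, the degrees $k_v$, and all edges of $G$ that are not in $G_r$. Replace $G_r$ by any other simple graph with the same degrees. By induction on the rounds, all current degrees and all deletions in the first $r$ rounds stay the same. So does the probability of $G$. Hence, given ${\mathcal F}$, the graph $G_r$ is uniform among simple graphs with these degrees.

Equivalently, $G_r$ is a uniform pairing of $\Gamma$ half-edges, conditioned to be simple. If $\Gamma\to\infty$ and $\sum_vk_v^2=O(\Gamma)$, the probability of being simple is bounded away from zero \cite{Janson}. Upper bounds on probabilities in the pairing model then carry over to $G_r$, up to a constant factor.

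\emph{Messages.} On directed edges $u\to v$ we define binary messages, starting from $\Lm_{-1}=\Sm_0=0$:
\begin{itemize}
\item $\Lm_r(u\to v)=1$ if every neighbour $u'\neq v$ of $u$ has $\Sm_r(u'\to u)=1$;
\item $\Sm_{r+1}(u\to v)=1$ if some neighbour $u'\neq v$ of $u$ has $\Lm_r(u'\to u)=1$.
\end{itemize}
By induction both are non-decreasing in $r$, and no directed edge has $\Lm_i=\Sm_j=1$ for any $i,j$. Call $u\to v$ \emph{open} at time $r$ if $\Lm_{r-1}=\Sm_r=0$ on it. We claim that an edge lies in $G_r$ exactly when it is open at time $r$ in both directions.

This is clear for $r=0$. Assume it for $r$, and let $uv$ be an edge of $G_r$. Then no neighbour sends $\Lm_{r-1}=1$ to $u$, and $\Sm_r(v\to u)=0$. So $u\to u'$ is open for every other neighbour $u'$, and $uu'$ lies in $G_r$ exactly when $\Sm_r(u'\to u)=0$. It follows that $u$ is a leaf of $G_r$ exactly when $\Lm_r(u\to v)=1$. Applying this to the edges $u'u$ shows that $u$ has a leaf neighbour other than $v$ exactly when $\Sm_{r+1}(u\to v)=1$. So $uv$ survives the next round exactly when it is open at time $r+1$ in both directions. Edges outside $G_r$ stay closed by monotonicity, and the claim follows.

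The same reasoning shows that $k_u=j\geq2$ exactly when $u$ receives no $\Lm_{r-1}=1$ and precisely $j$ open messages.

\emph{Limiting densities.} Averages over vertices of bounded functions of a finite neighbourhood converge in probability to their values on the Poisson Galton--Watson tree \cite{vdH}. By uniform integrability, this extends to functions bounded by $C\rme^{2d_v}$. On the tree the incoming messages are independent. Let $q_r/c$ be the probability that $\Lm_r=1$, and $\nu_r/c$ the probability that $\Sm_r=0$. Then
\be
q_{-1}=0,\qquad\nu_r=c\rme^{-q_{r-1}},\qquad q_r=c\rme^{-\nu_r}.
\ee
The second iterate of $y\mapsto z=c\rme^{-y}$ is increasing, with derivative $cz\rme^{-z}\leq c/\rme$. For $c\leq\rme$ this derivative is below one except at one point at most, so $W$ is the only fixed point. Hence $q_r\uparrow W$ and $\nu_r\downarrow W$, both strictly.

The numbers of incoming messages with $\Lm_{r-1}=1$, with $\Sm_r=1$, and of open type are independent Poisson variables. Their means are $q_{r-1}$, $c-\nu_r$ and $\mu_r=\nu_r-q_{r-1}>0$. So $\Gamma/N\to\mu_r^2/c$, and $N_j/N\to\rme^{-\nu_r}\mu_r^j/j!$ for $j\geq2$. Summing over $j$, we obtain
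\be
\fl\qquad \frac1\Gamma\sum_vk_v(k_v-1)\to\nu_r,\qquad\frac{2N_2}{\Gamma}\to q_r,\qquad\frac{N_1}{N}\to\frac{\mu_r(q_r-q_{r-1})}{c}>0. \label{eq:limits}
\ee

\section{Sizes of the blocks}\label{app:blocks}

Let $c\leq\rme$. Each vertex of $G_{r+1}$ has $k_v\geq2$. The fraction of such vertices is therefore at most $\mu_r^2/(2c)+o(1)$, and $\mu_r\to0$ as $r\to\infty$. By (\ref{eq:near}), the block of any other vertex lies in a ball of radius $2r+2$, whose mean size is bounded in $N$. Markov's inequality now gives (\ref{eq:tight}).

Now let $c<\rme$, so that $W<1$. Fix $r$ and $\nu$ with $\nu_r<\nu<1$. Whp ${\mathcal F}$ satisfies
\be
\Gamma\geq N/C,\qquad\sum_vk_v(k_v-1)\leq\nu\Gamma,\qquad\sum_v\rme^{2d_v}\leq CN. \label{eq:good}
\ee
For large $N$ the last condition implies that all degrees are at most $\ln N$.

\emph{Components of $G_r$.} Given (\ref{eq:good}), we explore $Q_v$ in the pairing model, as in \cite{MR}. Each step pairs one active half-edge with a uniformly chosen unpaired half-edge. The number of active half-edges starts at $k_v$. Its increment $X$ is $k_u-2$ if a new vertex $u$ is reached, and $-2$ if a cycle is closed. During the first $\sqrt N$ steps, and for small $\eta>0$, the conditional mean of $\rme^{\eta X}$ is at most
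\be
\fl\qquad \rme^{-\eta}\Big[1+\frac{\sum_uk_u(\rme^{\eta(k_u-1)}-1)}{\Gamma-2\sqrt N-1}\Big]\leq\rme^{-\eta}[1+\eta\nu+C\eta^2+o(1)]\leq\rme^{-a_2},
\ee
with $a_2>0$. So the exploration lasts more than $j\leq\sqrt N$ steps with probability at most $\rme^{\eta k_v-a_2j}$. By (\ref{eq:good}), the mean fraction of vertices with $|Q_v|>j$ is at most $C\rme^{-a_2j}$.

In particular, whp all explorations end within $O(\ln N)$ steps. During these steps there are $O(\ln^2N)$ active half-edges. The probability that a given exploration closes two cycles is thus $O(N^{-2}\ln^6N)$. So whp no component of $G_r$ has more than one cycle. The core is a subgraph of $G_r$ with minimum degree at least two, so it then consists of disjoint cycles, as is known from \cite{AFP}. On this event $m_v=|\Lambda_v|$ for all $v$.

\emph{Neighbourhoods.} The mean number of trees in $G$ that have $j$ vertices and contain $v$ is at most $c^{j-1}j^{j-2}/(j-1)!\leq c^{j-1}\rme^j$. Given that such a tree is present, the number of vertices within distance $2r$ of it is dominated by the total size of $j$ independent branching processes. These have depth $2r$ and ${\rm Bin}(N,c/N)$ offspring. The offspring generating function is at most $\rme^{c(z-1)}$ for $z\geq1$. Iterating this bound $2r$ times shows that the size $Y$ of one process has $\Ex\rme^{Y}\leq C$, uniformly in $N$.

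Consider the event that $v$ lies in a connected set of $j$ vertices with more than $M$ vertices within distance $2r$ of it. By the above it has probability at most $C^j\rme^{-M}$. For small $\delta>0$, the sum of these probabilities over $j\leq\delta M$ is at most $C\rme^{-M/2}$.

By (\ref{eq:near}), $|\Lambda_v|>M$ requires one of these events or $|Q_v|>\delta M$. This proves the bound (\ref{eq:tail}) for $M\leq\sqrt N$, on the event that (\ref{eq:good}) holds and the core consists of cycles. That bound shows in turn that whp $\max_vm_v\leq(2/a_1)\ln N$. We let ${\mathcal G}_N$ be the intersection of these three events. Then (\ref{eq:tail}) holds for all $M$.

\section{The number of traps}\label{app:traps}

By (\ref{eq:w}) we can fix $r\geq1$ with $q_r>\rme^{-1/w^2}$. The legs and the degrees in $G$ are determined by ${\mathcal F}$.

On the tree, a leg sends $\Sm_r=1$, and legs occur with intensity $\gamma=c^2\rme^{-2c}$. So for a vertex with $k_v=2$, the limiting law of $\ell(v)$ is Poisson with mean $\gamma$. The limiting probability that such a vertex has $d_v=2$ is $\rme^{-(c-\nu_r)}>\rme^{-c}$. For $2\leq c\leq\rme$ we have $0.032<\gamma<0.074$, and hence $2\gamma\rme^{-2\gamma}>1/20$.

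Sample $v_1,\ldots,v_{2k+1}$ independently and uniformly among the vertices with $k_v=2$. The differences $\xi_i=\ell(v_{2i})-\ell(v_{2i-1})$ are independent and symmetric. Whp ${\mathcal F}$ is such that each has modulus one with probability at least $1/20$.

Put $L=wh=k/40$, which is even. With probability at least $1/2$, at least $L$ of the $\xi_i$ have modulus one. Given the moduli, the signs are independent and unbiased. The first $L$ terms of modulus one sum to $h$ with probability
\be
2^{-L}{L\choose(L+h)/2}\geq\frac{\rme^{-h^2/L}}{L+1}=\frac{\rme^{-h/w}}{wh+1}.
\ee
Here we used the standard entropy bound on binomial coefficients, and the fact that a coin with bias $(1+z)/2$ has relative entropy at most $z^2$ with respect to a fair coin. The other terms have a non-negative sum with probability at least $1/2$. So the probability $P$ that (\ref{eq:bias}) holds and $v_{2k+1}$ has degree two in $G$ obeys
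\be
P\geq\frac{\rme^{-c}\,\rme^{-h/w}}{4(wh+1)}.
\ee
Sampling without replacement changes $P$ by $O(k^2/N)$. This is $o(P)$ for $h\leq(w/200)\ln N$.

In the pairing model, a candidate trap is specified by two ends of degree one, a suitable sequence of $2k+1$ vertices of degree two, and an order of the two half-edges at each of the latter. Its $2k+2$ pairings are all present with probability $(1+o(1))\Gamma^{-2k-2}$. By (\ref{eq:limits}), whp ${\mathcal F}$ is such that the conditional mean of $J$ is
\be
\fl\qquad (1+o(1))\frac{N_1^2}{2\Gamma}\Big(\frac{2N_2}{\Gamma}\Big)^{2k+1}P\geq\frac{N\rme^{-81h/w}}{C(wh+1)}\geq2N\rme^{-82h/w},
\ee
provided $h\geq h_0$. This is at least $2N^{0.59}$.

Traps are components, so two distinct candidates can both be present only if they are disjoint. They are then both present with probability $(1+o(1))\Gamma^{-4k-4}$. The conditional mean of $J(J-1)$ is thus at most $1+o(1)$ times the squared mean of $J$. Chebyshev's inequality gives (\ref{eq:J}) in the pairing model, and \ref{app:rounds} transfers it to $G$.

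\end{document}
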